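\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FIK}{\textbf{FIK}}
\newcommand{\IK}{\textbf{IK}}
\newcommand{\md}{\mathsf{md}}
\newcommand{\fc}{(\mathsf{fc})}

\title{Small Counter-Models in Intuitionistic Modal Logic:\\
A Short Proof that \FIK{} is in \textsc{Expspace}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intuitionistic modal logic \FIK{} is the logic of forward confluent bi-relational models. Gao and Olivetti recently stated an \textsc{Expspace} upper bound for its decision problem, with an argument based on cut admissibility and proof search in a shallow sequent calculus. We give a short proof of this bound that uses only the forcing conditions. From any counter-model of a formula we select one of exponential size, by alternating two operations on finite trees. It follows that the problem is even in \textsc{coNexptime}. We also observe that the shallow calculus, as printed, is incomplete. Our proof does not depend on it.
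\end{abstract}

\section{Introduction}

Classical modal logic K has several intuitionistic counterparts. At one end are the constructive logics, such as Wijesekera's \cite{Wij}, which have ordinary Gentzen calculi and can be decided in polynomial space. At the other end is the logic \IK{} of Fischer Servi and Simpson \cite{FS,Sim}, which is decidable but has no known elementary upper bound (see the discussion in \cite{GO}). The logic \FIK{} of Balbiani, Gao, Gencer and Olivetti \cite{BGGO} lies between the two. It interprets the connectives as \IK{} does, but keeps only one of the two frame conditions of \IK, forward confluence.

Decidability of \FIK{} was proved in \cite{BGGO} with a bi-nested calculus, and again by Balbiani and Gencer \cite{BG} by selective filtration of the canonical model. The complexity question was then taken up by Gao and Olivetti \cite{GO}, whose main theorem places the decision problem in \textsc{Expspace}. They introduce a shallow sequent calculus, argue that two cut rules are admissible, pass to a cumulative calculus, normalise its proofs, and bound the branches of a restricted proof search. We know of no other argument for this bound. Theirs needs a repair, since the calculus misses a valid formula (Remark~\ref{rem:shallow}).

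In this paper we prove the theorem semantically, in a stronger form: a non-valid formula of size $n$ has a counter-model with $2^{O(n^4\log n)}$ worlds. The counter-model consists of finite trees, ordered by the intuitionistic relation and arranged in at most $n$ levels. We \emph{saturate} a tree to supply witnesses against false implications and boxes. We \emph{copy} a subtree to the next level to supply a modal successor, together with everything that forward confluence demands of it. Saturation multiplies the size of a tree by a fixed exponential factor, and copying does not enlarge it. After $n$ levels the size is therefore still a single exponential.

The method is selective filtration \cite{Gab,Fine}, and the closest earlier work is that of Balbiani and Gencer \cite{BG}, who build on Grefe's treatment of \IK{} \cite{Gre}. The plan of selecting witnesses level by level in the modal depth, and restoring confluence between levels, is already present there. They choose witnesses among maximal prime theories and repair defects one at a time. We work in an arbitrary counter-model and restore confluence by a single copying step, which makes the size easy to count. In place of maximal theories we let a world inherit the successors of earlier worlds that force the same subformulas. Related devices occur elsewhere: forward confluent models are unwound into layers of trees in intuitionistic temporal logic \cite{BDF}, and the labels in \cite{FD} record which boxes are refuted by a direct successor. No result of these papers is needed for our construction.

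\section{Syntax and semantics}

We recall the language and the models of \FIK{} from \cite{BGGO}.

\begin{definition}[Formulas]
Formulas are built from propositional variables and $\bot$ with the binary connectives $\wedge,\vee,\supset$ and the modalities $\Box,\Diamond$. We write $|A|$ for the number of symbols of $A$, and $\md(A)$ for the greatest nesting depth of modalities in $A$.
\end{definition}

Thus $\md(A)<|A|$, and $A$ has at most $|A|$ subformulas.

\begin{definition}[Models and forcing]
A \emph{model} is a tuple $(W,\leq,R,V)$ in which $\leq$ is a pre-order on the nonempty set $W$, each $V(p)\subseteq W$ is upward closed, and $R\subseteq W\times W$ is \emph{forward confluent}:
\[
\fc\qquad \text{if } w\leq w' \text{ and } wRv, \text{ then } w'Rv' \text{ for some } v'\geq v.
\]
A world $w$ forces $p$ iff $w\in V(p)$, no world forces $\bot$, and $\wedge,\vee$ are evaluated classically at each world. The remaining clauses are:
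\[
\begin{array}{lcl}
w\Vdash B\supset C &\text{iff}& \text{every } w'\geq w \text{ that forces } B \text{ forces } C;\\
w\Vdash \Box B &\text{iff}& v\Vdash B \text{ whenever } w\leq w' \text{ and } w'Rv;\\
w\Vdash \Diamond B &\text{iff}& v\Vdash B \text{ for some } v \text{ with } wRv.
\end{array}
\]
A \emph{counter-model} of $A$ is a model with a world that does not force $A$. A formula with no counter-model is \emph{valid}.
\end{definition}

The \emph{decision problem of} \FIK{} asks whether a given formula is valid. By the completeness theorem of \cite{BGGO}, the valid formulas are exactly the theorems of the Hilbert system for \FIK, so the axioms will play no role.

\begin{lemma}[Heredity]
If $w\Vdash B$ and $w\leq w'$, then $w'\Vdash B$.
\end{lemma}

\begin{proof}
Induct on $B$. The cases of $\supset$ and $\Box$ use transitivity of $\leq$, the case of $\Diamond$ uses $\fc$, and the others are immediate.
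\end{proof}

\section{Saturated trees for \FIK}\label{sec:trees}

In this section and the next, fix a formula $A$, a model $\mathcal M=(W,\leq,R,V)$ and a world $w_0\nVdash A$. Let $n=|A|$, let $d=\md(A)$, and let $\Sigma$ be the set of subformulas of $A$. The \emph{type} of a world $w$ is
\[
t(w)=\{B\in\Sigma : w\Vdash B\}.
\]
We call the implications and $\Box$-formulas in $\Sigma$ \emph{universal}.

There is one obstacle to selecting few worlds. To refute $\Box B$ we may have to move up along $\leq$ to find a suitable $R$-successor. To refute $\Box C$ we may have to move up again and lose that successor, and this can go on forever without any change of type. We avoid it by keeping old successors for as long as the type stays the same.

\begin{definition}[Inherited successors and witnesses]
Write $wSv$ if there is $u\leq w$ with $t(u)=t(w)$ and $uRv$. A world $w$ is a \emph{witness against}
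\begin{itemize}
\item $B\supset C$, if $w\Vdash B$ and $w\nVdash C$;
\item $\Box B$, if $wSv$ for some $v\nVdash B$.
\end{itemize}
Let $f(w)$ be the set of universal formulas against which $w$ is a witness.
\end{definition}

\begin{lemma}\label{lem:basic}
The following hold in $\mathcal M$.
\begin{enumerate}
\item[(a)] If $w\leq w'$ and $wSv$, then $w'Sv'$ for some $v'\geq v$.
\item[(b)] For $\Diamond B\in\Sigma$, we have $w\Vdash\Diamond B$ iff $wSv$ for some $v\Vdash B$.
\item[(c)] For universal $D$, we have $w\nVdash D$ iff $D\in f(w')$ for some $w'\geq w$.
\item[(d)] If $w\leq w'$ and $t(w)=t(w')$, then $f(w)\subseteq f(w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $u=w$ shows that $R\subseteq S$. This gives the left-to-right directions of (b) and (c).

(a) We have $u\leq w\leq w'$ and $uRv$ for some $u$. Apply $\fc$ and $R\subseteq S$.

(b) Suppose $wSv$ by way of $u$, and $v\Vdash B$. Then $u\Vdash\Diamond B$, and $t(u)=t(w)$ gives $w\Vdash\Diamond B$.

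(c) Suppose $D\in f(w')$. By heredity it suffices to show $w'\nVdash D$, which is clear if $D$ is an implication. If $D=\Box B$, there are $u,v$ with $t(u)=t(w')$, $uRv$ and $v\nVdash B$. Then $u\nVdash D$, so $w'\nVdash D$.

(d) Being a witness against an implication in $\Sigma$ depends only on the type. For boxes, $wSv$ implies $w'Sv$, by way of the same $u$.
\end{proof}

\begin{definition}[Trees]
A \emph{tree} is a finite rooted tree, ordered by $\sqsubseteq$ with the root least, whose nodes $x$ carry labels $\ell(x)\in W$ such that $x\sqsubseteq y$ implies $\ell(x)\leq\ell(y)$. It is \emph{saturated} if, for each node $x$ and each universal $D$ with $\ell(x)\nVdash D$, there is $y\sqsupseteq x$ with $D\in f(\ell(y))$.
\end{definition}

Different nodes may have the same label. Put $c=(n+1)^{(n+1)^2}$.

\begin{lemma}[Saturation]\label{lem:sat}
A tree with $s$ nodes can be extended, by repeatedly adding leaves, to a saturated tree with at most $cs$ nodes.
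\end{lemma}

\begin{proof}
Treat each node $x$, whether original or added, exactly once, as follows. Let $w=\ell(x)$. For each universal $D$ with $w\nVdash D$ and $D\notin f(w)$, give $x$ a new child, labelled by a world $w'\geq w$ with $D\in f(w')$. Such a world exists by Lemma~\ref{lem:basic}(c).

By heredity $t(w)\subseteq t(w')$. If the two types are equal, then $f(w)\subsetneq f(w')$, by Lemma~\ref{lem:basic}(d) and the choice of $w'$. Hence the pair $(|t|,|f|)$ increases strictly, in the lexicographic order, from a node to each of its new children. This pair takes at most $(n+1)^2$ values, and a node receives at most $n$ new children. So each original node, together with the nodes generated from it, accounts for at most $\sum_{i<(n+1)^2}n^i\leq c$ nodes. In particular the process stops. The result is saturated, since the required $y$ is either $x$ or one of its new children.
\end{proof}

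\begin{lemma}[Copying]\label{lem:copy}
Let $x$ be a node of a tree, and let $\ell(x)Sv$. There is a tree consisting of fresh copies $y'$ of the nodes $y\sqsupseteq x$, ordered like the originals, such that $\ell(x')=v$ and $\ell(y)\,S\,\ell(y')$ for all $y\sqsupseteq x$.
\end{lemma}

\begin{proof}
Label the copy from its root upwards, starting with $\ell(x')=v$. If $y'$ is labelled and $z$ is a child of $y$, then $\ell(y)\leq\ell(z)$ and $\ell(y)\,S\,\ell(y')$. Lemma~\ref{lem:basic}(a) supplies $\ell(z')\geq\ell(y')$ with $\ell(z)\,S\,\ell(z')$.
\end{proof}

\section{Small counter-models}\label{sec:model}

We now build \emph{levels} $0,\dots,d$, each a finite family of disjoint saturated trees, and a relation $Q$ leading from each level to the next. A level is never changed once it is built.

\begin{definition}[The selected model]
Level $0$ has one tree, obtained by saturating a single node $x_0$ with label $w_0$. Suppose level $k<d$ is built. For every node $x$ of level $k$, choose
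\begin{itemize}
\item for each $\Diamond B\in t(\ell(x))$, a world $v$ with $\ell(x)Sv$ and $v\Vdash B$;
\item for each $\Box B\in f(\ell(x))$, a world $v$ with $\ell(x)Sv$ and $v\nVdash B$.
\end{itemize}
These exist by Lemma~\ref{lem:basic}(b) and the definition of $f$. For each choice, form the copy given by Lemma~\ref{lem:copy} for $x$ and $v$, and put $yQy'$ for all $y\sqsupseteq x$. Then saturate the copy by Lemma~\ref{lem:sat}. The resulting trees form level $k+1$.

Let $\mathcal N=(X,\sqsubseteq,Q,U)$, where $X$ is the set of all nodes, $\sqsubseteq$ is the union of the tree orders, and $U(p)=\{x\in X:\ell(x)\in V(p)\}$.
\end{definition}

By construction,
\begin{equation}\label{eq:Q}
\text{if } yQz, \text{ then } \ell(y)\,S\,\ell(z) \text{ and } z \text{ lies on the level after that of } y.
\end{equation}

\begin{lemma}\label{lem:size}
$\mathcal N$ is a model with at most $(n+1)^{(n+1)^4}$ worlds.
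\end{lemma}

\begin{proof}
The relation $\sqsubseteq$ is a partial order, and each $U(p)$ is upward closed because $\ell$ is monotone. For $\fc$, consider an edge $yQy'$, created when the subtree above some $x\sqsubseteq y$ was copied. If $y\sqsubseteq z$, then $z$ belongs to that subtree. Its copy $z'$ satisfies $zQz'$ and $y'\sqsubseteq z'$, as required.

Each tree of level $k+1$ is the saturation of a copy of part of a \emph{single} tree of level $k$. By Lemma~\ref{lem:sat} and induction, each tree of level $k$ therefore has at most $c^{k+1}\leq c^n$ nodes. Each node gives rise to at most $n$ trees on the next level. Thus level $0$ has at most $c$ nodes, and the number of nodes grows by a factor of at most $nc^n\leq c^{n+1}$ from one level to the next. As there are at most $n$ levels,
\[
|X|\leq n\,c^{(n+1)n}\leq c^{(n+1)^2}=(n+1)^{(n+1)^4}.\qedhere
\]
\end{proof}

\begin{lemma}[Truth lemma]\label{lem:truth}
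If $x$ is a node of level $k$, and $D\in\Sigma$ satisfies $\md(D)\leq d-k$, then
\[
\mathcal N,x\Vdash D\quad\text{iff}\quad\mathcal M,\ell(x)\Vdash D.
\]
\end{lemma}

\begin{proof}
We induct on $D$, for all nodes at once. Variables, $\bot$, $\wedge$ and $\vee$ are immediate. If $D$ is $\Diamond B$ or $\Box B$, then $k<d$, and the induction hypothesis applies to $B$ on level $k+1$.

\emph{Case $D=\Diamond B$.} If $xQz$ and $z\Vdash B$, then $\ell(x)\,S\,\ell(z)$ by \eqref{eq:Q}, and $\ell(z)\Vdash B$. So $\ell(x)\Vdash D$ by Lemma~\ref{lem:basic}(b). Conversely, if $\ell(x)\Vdash D$, the copy made for $x$ and $D$ has a root $x'$ with $xQx'$ and $\ell(x')\Vdash B$. Then $x'\Vdash B$, so $x\Vdash D$.

\emph{Case $D$ universal.} Let $y$ be any node of level $k$.
\begin{itemize}
\item If $D=B\supset C$, then $y\Vdash B$ and $y\nVdash C$ hold together iff $D\in f(\ell(y))$. This is the induction hypothesis.
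\item If $D=\Box B$, then $y$ has a $Q$-successor $z\nVdash B$ iff $D\in f(\ell(y))$. From left to right, use \eqref{eq:Q} and the induction hypothesis. From right to left, take for $z$ the root of the copy made for $y$ and $D$, and use the induction hypothesis.
\end{itemize}
In both situations the forcing condition for $D$ in $\mathcal N$ now reads
\[
x\nVdash D\quad\text{iff}\quad D\in f(\ell(y))\text{ for some }y\sqsupseteq x.
\]
The right-hand side implies $\ell(x)\nVdash D$ by Lemma~\ref{lem:basic}(c), since $\ell(x)\leq\ell(y)$. Conversely, it follows from $\ell(x)\nVdash D$ because the tree of $x$ is saturated.
\end{proof}

The truth lemma gives $\mathcal N,x_0\nVdash A$. Together with Lemma~\ref{lem:size}, this proves:

\begin{theorem}[Exponential model property]\label{thm:small}
Every non-valid formula of size $n$ has a counter-model with at most $(n+1)^{(n+1)^4}$ worlds.
\end{theorem}

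\section{Model search and complexity}

It remains to search through the small models. As usual, \textsc{Nexptime} and \textsc{Expspace} refer to bounds of the form $2^{n^{O(1)}}$.

\begin{theorem}\label{thm:main}
Validity in \FIK{} is decidable in \textsc{coNexptime}, and hence in \textsc{Expspace}.
\end{theorem}

\begin{proof}
Given $A$ of size $n$, let $b=(n+1)^{(n+1)^4}=2^{O(n^4\log n)}$. A \emph{candidate} consists of a set $\{1,\dots,s\}$ with $1\leq s\leq b$, two binary relations on it, and a valuation of the variables of $A$. It can be written with $O(b^2)$ bits. In time polynomial in $b$ we can check that a candidate is a model and compute the truth sets of the subformulas of $A$, from the inside out.

By Theorem~\ref{thm:small}, $A$ is non-valid iff some candidate is a counter-model of $A$. Guessing the candidate puts non-validity in \textsc{Nexptime}. Trying all candidates in turn, in the same memory, decides validity deterministically in space $b^{O(1)}$.
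\end{proof}

We close with the observation announced in the introduction. It is not used above.

\begin{remark}[The shallow calculus]\label{rem:shallow}
We use the notation and rule names of the calculus $\mathsf{SC}_{\mathbf{FIK}}$ in the arXiv text of \cite{GO}. Let $E=\Diamond\Diamond p\vee\Diamond\Diamond q$. The formula $\Diamond\Diamond(p\vee q)\supset E$ is valid, directly from the forcing conditions. Reading a proof of it from the root, the first rule must be $(\supset_1^\circ)$, which leads to the first of the sequents
\[
(\Diamond\Diamond(p\vee q))^\bullet,\ E^\circ
\qquad\text{and}\qquad
[(\Diamond(p\vee q))^\bullet],\ E^\circ.
\]
Only $(\vee_1^\circ)$ and $(\Diamond_1^\bullet)$ apply to the first sequent, and the latter rule leads to the second. Only $(\vee_1^\circ)$ and $(\Diamond_2^\bullet)$ apply to the second. Each possible premise of $(\vee_1^\circ)$ expresses $\Diamond\Diamond(p\vee q)\supset\Diamond\Diamond p$ or $\Diamond\Diamond(p\vee q)\supset\Diamond\Diamond q$. The premise of $(\Diamond_2^\bullet)$ is $[(p\vee q)^\bullet],\bot^\circ$, which expresses $\Diamond(p\vee q)\supset\bot$. None of these three formulas is valid. Since the calculus is sound, our formula has no proof. The cumulative calculus used for proof search in \cite{GO} fails in the same way. So the completeness step there does not hold for the rules as printed, although the complexity bound is correct by Theorem~\ref{thm:main}.
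\end{remark}

\section{Conclusion}

Saturating and copying trees yields exponential counter-models for \FIK. This proves the \textsc{Expspace} bound stated by Gao and Olivetti and improves it to \textsc{coNexptime}. We have not tried to optimise the exponent, and we prove no matching lower bound.

The construction also shows where \FIK{} differs from \IK. The nodes added by saturation have no $Q$-predecessors. Forward confluence permits this, so a finished level never has to be revisited. The backward confluence condition of \IK{} would demand predecessors for these nodes on earlier levels, and our count would no longer apply.

\begin{thebibliography}{99}

\bibitem{BGGO}
P.~Balbiani, H.~Gao, \c{C}.~Gencer and N.~Olivetti.
A natural intuitionistic modal logic: axiomatization and bi-nested calculus.
In \emph{CSL 2024}, LIPIcs 288, article 13, 2024. arXiv:2309.06309.

\bibitem{BG}
P.~Balbiani and \c{C}.~Gencer.
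Intuitionistic modal logics: new and simpler decidability proofs for FIK and LIK.
arXiv:2503.18714, 2025.

\bibitem{BDF}
J.~Boudou, M.~Di\'eguez and D.~Fern\'andez-Duque.
A decidable intuitionistic temporal logic.
In \emph{CSL 2017}, LIPIcs 82, 2017.

\bibitem{FD}
D.~Fern\'andez-Duque.
Fine selection for intuitionistic modal logic: IK4 and IGL.
arXiv:2609.27078, 2026.

\bibitem{Fine}
K.~Fine.
Logics containing K4. Part I.
\emph{Journal of Symbolic Logic} 39:31--42, 1974.

\bibitem{FS}
G.~Fischer Servi.
Axiomatizations for some intuitionistic modal logics.
\emph{Rendiconti del Seminario Matematico, Universit\`a e Politecnico di Torino} 42:179--194, 1984.

\bibitem{Gab}
D.~M.~Gabbay.
Selective filtration in modal logic I.
\emph{Theoria} 36:323--330, 1970.

\bibitem{GO}
H.~Gao and N.~Olivetti.
Taming complexity in intuitionistic modal logic: the case of FIK and its shallow calculus.
In \emph{AiML 2026}. arXiv:2606.31877.

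\bibitem{Gre}
C.~Grefe.
Fischer Servi's intuitionistic modal logic has the finite model property.
In \emph{Advances in Modal Logic}, vol.~1, CSLI Publications, 1998.

\bibitem{Sim}
A.~K.~Simpson.
\emph{The Proof Theory and Semantics of Intuitionistic Modal Logic}.
PhD thesis, University of Edinburgh, 1994.

\bibitem{Wij}
D.~Wijesekera.
Constructive modal logics I.
\emph{Annals of Pure and Applied Logic} 50:271--301, 1990.

\end{thebibliography}

\end{document}
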